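\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ad}{\mathrm{ad}}

\title{$SU(N)_K$ Chern-Simons theory, link states, and the quantum entropy cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The topological entropy cone of $SU(N)_K$ Chern-Simons theory is determined for all $N$ and $K$. For $K=1$ the path integral prepares exactly the $\mathbb{Z}_N$ stabilizer states. For $K\geq2$ its entropy vectors are dense in the full quantum entropy cone, for any number of parties. The same is true of every unitary theory with a non-abelian anyon. For $SU(N)_K$, $K\geq 2$, no Wilson loops are needed, and unless $N+K$ is $4$ or $6$ the complements of links in $S^3$ suffice.
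\end{abstract}

\section{Introduction}

An entropy cone records the patterns of multipartite entanglement that a class of states can support. Holographic states \cite{HEC} and stabilizer states \cite{LMRW,GW} each obey inequalities that general quantum states violate. One may ask whether the states of a topological field theory are restricted in a similar way.

In Chern-Simons theory, a three-manifold bounded by tori prepares a state with one qudit per torus. We compare the quantum and stabilizer cones with the cones generated by three classes of such states:
\begin{enumerate}
\item all \emph{topological states}, where any three-manifold and any Wilson loops are allowed \cite{SSW};
\item the states of three-manifolds without Wilson loops;
\item \emph{link states}, where the manifold is the complement of a link in $S^3$ and there are no Wilson loops \cite{BFLP}.
\end{enumerate}

Salton, Swingle and Walter \cite{SSW} showed that $U(1)$ theory at odd prime level prepares all stabilizer states. Using a density theorem for mapping class groups \cite{LW}, they also showed that $SO(3)$ theory at certain levels approximates every state, which settles the cone of those theories. Schnitzer \cite{Sch} carried the first result over to $SU(N)_1$ with $N$ an odd prime, and argued that for $K\geq2$ the topological cone is properly contained in the stabilizer cone. The Clifford group of $SU(2)_1$ is constructed in \cite{MS}. Non-abelian link states are known to include non-stabilizer states \cite{Fliss}, and their multipartite structure is studied in \cite{BC}. We know of no earlier determination of the cone for $SU(N)_K$ with $K\geq2$, or of the cone of link states in a non-abelian theory.

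We show that the inclusion for $K\geq2$ goes the other way. The topological cone is the whole quantum cone, and so strictly contains the stabilizer cone for four or more parties. This is one half of a dichotomy: a unitary theory either has only abelian anyons and prepares only stabilizer states, or fills the quantum cone. Galindo \cite{Gal} found the same dividing line for the complexity of three-manifold invariants. Our proofs use no density theorem for braid or mapping class groups, and they cover theories such as $SU(2)_2$ in which braiding is not universal.

Section \ref{sec:2} collects the entropy relations and states the results. Section \ref{sec:3} treats $SU(N)_1$ for all $N$. Section \ref{sec:4} treats non-abelian theories, first with Wilson loops and then, for $SU(N)_K$, without them. Link states are the subject of section \ref{sec:5}, and section \ref{sec:6} lists what remains open.

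\section{Entropy relations and topological entropy cones}\label{sec:2}

\subsection{Entropy relations}

A density matrix on $n$ parties defines a vector of von Neumann entropies $S(I)$, one for each non-empty set $I$ of parties. The closure of the set of these vectors is a convex cone $c^Q_n$ \cite{Pip}. We regard the density matrix as the marginal of a pure state with one more party, the purifier.

For a finite abelian group $G$, a Pauli operator on $\mathbb{C}[G^m]$ is the product of a shift, a character and a phase. A stabilizer state is a common eigenvector of a group of Pauli operators whose order modulo phases is $|G|^m$. Stabilizer states obey the Ingleton inequality \cite{LMRW,GW}
\begin{equation}\label{eq:ing}
I_2(A:B|C)+I_2(A:B|D)+I_2(C:D)-I_2(A:B)\geq0,
\end{equation}
where $I_2(A:B|C)=S(AC)+S(BC)-S(C)-S(ABC)$. General states need not. If $C,D$ are independent uniform bits, $A=\min(C,D)$ and $B=\max(C,D)$, then only the last term of \eqref{eq:ing} is non-zero.

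We shall also use the fact that real states generate $c^Q_n$. Let $\psi$ be a pure state of $n+1$ parties, and choose an orthonormal basis of Hermitian matrices $E_j$ for each party. In these bases $\psi\otimes\bar\psi$ has the real amplitudes $\bra\psi E_{j_1}\otimes\cdots\otimes E_{j_{n+1}}\ket\psi$. Its entropy vector is twice that of $\psi$. Since $c^Q_n$ is a cone, \emph{the entropy vectors of real multi-qubit states are dense in $c^Q_n$}.

\subsection{Topological states}\label{sec:rules}

By a theory we mean the Reshetikhin-Turaev theory of a unitary modular tensor category. The following rules are standard \cite{Wit,Tur,BK}.

The torus Hilbert space $V$ has an orthonormal basis of anyons $\ket a$, with vacuum $\ket0$, and it is an algebra under fusion. A framed oriented link $L\subset S^3$ has an invariant $J_L$, which is multilinear in the colors in $V$ of its components. The unknot has the value $d_a\geq1$. The positive Hopf link has the value $\cD S_{ab}$, where $\cD^2=\sum_ad_a^2$ and $S_{ab}$ is symmetric and unitary. Put
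\begin{equation}
s(a,b)=\frac{\cD S_{ab}}{d_ad_b}.
\end{equation}
This is the normalized trace of the unitary double braiding of $a$ and $b$. Hence $|s(a,b)|\leq1$, with equality only if the double braiding is a scalar. Moreover $s(a^*,b)=\overline{s(a,b)}$, and
\begin{equation}\label{eq:orth}
\sum_c d_c^2\,s(a,c)\overline{s(b,c)}=\frac{\cD^2}{d_a^2}\,\delta_{ab}.
\end{equation}
A meridian of color $c$ around strands of total charge $a$ gives the factor $d_c\,s(c,a)$, or its conjugate for the opposite orientation. A unit of framing gives the twist $\theta_a$. Tying a zero-framed positive trefoil into a strand gives a factor which we call $t(a)$.

The abelian anyons, those with $d_\alpha=1$, form a group $\cA$. A crossing with an abelian line can be changed at the cost of a phase. Therefore, for $\alpha\in\cA$,
\begin{equation}\label{eq:ab}
s(\alpha a,b)=s(\alpha,b)s(a,b),\qquad \theta_{\alpha a}=\theta_\alpha\theta_a\,s(\alpha,a),\qquad t(\alpha a)=t(a).
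\end{equation}

Surgery on a component amounts to coloring it by $\omega=\sum_ad_a\ket a$. Up to normalization, a topological state is thus a non-zero vector
\begin{equation}\label{eq:state}
\sum_{a_1,\dots,a_m}J_L(a_1,\dots,a_m;\omega,\dots,\omega;c_1,\dots,c_k)\,\ket{a_1\cdots a_m}.
\end{equation}
The first $m$ components are \emph{open}: they are the boundary tori. The components with fixed anyons $c_j$ are Wilson loops. In a link state every component is open.

\subsection{Entropy cones}

Distribute the tori in any way among $n$ parties and a purifier. The resulting entropy vectors generate the closed convex cones
\begin{align*}
c^t_n&=\text{cone of all topological states},\\
c^M_n&=\text{cone of states without Wilson loops},\\
c^L_n&=\text{cone of link states},
\end{align*}
with $c^L_n\subseteq c^M_n\subseteq c^t_n\subseteq c^Q_n$. Let $c^S_n$ be the cone of all stabilizer states, and $c^S_n(\mathbb{Z}_N)$ its subcone for $G=\mathbb{Z}_N$.

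\begin{theorem}\label{th:1}
If all anyons are abelian, every topological state is a stabilizer state. For $SU(N)_1$ with any $N\geq2$, the topological states are exactly the $\mathbb{Z}_N$ stabilizer states, so $c^t_n=c^S_n(\mathbb{Z}_N)$.
\end{theorem}

\begin{theorem}\label{th:2}
If the theory has a non-abelian anyon, then $c^t_n=c^Q_n$ for every $n$. For $SU(N)_K$ with $N,K\geq2$, one also has $c^M_n=c^Q_n$.
\end{theorem}

\begin{theorem}\label{th:3}
For $SU(N)_K$ with $N,K\geq2$ and $N+K\neq4,6$, one has $c^L_n=c^Q_n$ for every $n$.
\end{theorem}

Thus \eqref{eq:ing} holds for all topological states if and only if all anyons are abelian. In particular $SU(N)_K$ prepares only stabilizer states if and only if $K=1$, which answers the first part of a question in the conclusion of \cite{Sch}. For $K\geq2$ and $n\geq4$ we have $c^S_n\subsetneq c^t_n$.\footnote{The introduction of \cite{Sch} describes the topological cone through those stabilizer states which are topological. If all other prepared states are discarded, inclusion in $c^S_n$ holds by definition, but it no longer constrains the entanglement that the path integral produces.}

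For Theorems \ref{th:2} and \ref{th:3} we prove a stronger property of the class of states in question.

\medskip\noindent
\textbf{(U)} \emph{There are orthonormal vectors $e_0,e_1\in V$ such that, for every $m$ and every non-zero $F:\{0,1\}^m\to\mathbb{R}$, the pure state}
\begin{equation}\label{eq:U}
\sum_xF(x)\,e_{x_1}\otimes\cdots\otimes e_{x_m}
\end{equation}
\emph{is, after normalization, a limit of $m$-torus marginals of states in the class.}
\medskip

Give any further tori to the purifier. Entropies are continuous on the fixed space $V^{\otimes m}$, and real states suffice. So (U) implies that the entropy vectors themselves are dense in $c^Q_n$, without rescaling or convex combination.

\section{Stabilizer cone for $SU(N)_1$}\label{sec:3}

This section extends Theorem 1 of \cite{SSW} and the main result of \cite{Sch} to all $N$. It uses the familiar description of stabilizer states by quadratic phases \cite{HDD}.

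Call a phase-valued function $Q$ on a finite abelian group \emph{quadratic} if $\beta(u,v)=Q(u+v)/Q(u)Q(v)$ is a bicharacter. If all anyons are abelian, a link with linking matrix $\ell$ has the quadratic invariant
\begin{equation}\label{eq:abel}
J_L(a)=\prod_i\theta_{a_i}^{\ell_{ii}}\prod_{i<j}s(a_i,a_j)^{\ell_{ij}}.
\end{equation}
Fixing some of the colors leaves a constant times a quadratic function. By \eqref{eq:state}, every topological state therefore has amplitudes $\psi(x)=\sum_{y\in\cA^k}Q(x,y)$, with $x\in\cA^m$ and $Q$ quadratic.

Let $H$ be the group of all $h=(x',y')$ with $\beta(h,(0,y))=1$ for every $y$. Shifting the sum gives
\begin{equation}
\psi(x+x')=Q(h)\,\beta(h,(x,0))\,\psi(x).
\end{equation}
So each $h\in H$ defines a Pauli operator with eigenvector $\psi$. Modulo phases this is a homomorphism, and its kernel is $R=\{(0,y):\beta((0,y),\cdot)=1\}$. The group $H$ is the common kernel of a group of $|\cA|^k/|R|$ characters, so $|H|=|\cA|^m|R|$. The image has order $|\cA|^m$, and $\psi$ is a stabilizer state.

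For $SU(N)_1$ we have $\cA=\mathbb{Z}_N$, $\theta_a=e^{i\pi a(N-a)/N}$ and $s(a,b)=w^{-ab}$, where $w=e^{2\pi i/N}$. Let $\psi$ be the stabilizer state fixed by commuting Pauli operators $g_1,\dots,g_k$. Each $g_j^N$ is a scalar that fixes $\psi$, so $g_j^N=1$. Hence $\sum_{y\in\mathbb{Z}_N^k}g_1^{y_1}\cdots g_k^{y_k}$ is a multiple of the projector on $\psi$. Apply it to a basis vector $\ket{x_0}$ with $\psi(x_0)\neq0$. The result is $\sum_yQ(y)\ket{x_0+My}$, with $Q$ quadratic and $M$ an integer matrix, so that
\begin{equation}
\psi(x)\propto\sum_{y,p}Q(y)\,w^{p\cdot(x-x_0-My)}.
\end{equation}
The summand is quadratic in $(x,y,p)$. Its bicharacter is $w^{-u\cdot\ell v}$ for some symmetric integer matrix $\ell$. It therefore differs from \eqref{eq:abel}, for a link with linking matrix $\ell$, by a character. Wilson loops on the meridians supply any character, and surgery performs the sums over $y$ and $p$. This proves Theorem \ref{th:1}.

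\section{Quantum cone for non-abelian theories}\label{sec:4}

From now on the theory has a non-abelian anyon. Let $\delta>1$ be the smallest quantum dimension outside $\cA$, and define
\begin{equation}
\cB=\{b:d_b=\delta\},\qquad \cY=\{a:s(\alpha,a)=1\text{ for all }\alpha\in\cA\}.
\end{equation}
The idea is to suppress the non-abelian anyons on an auxiliary curve until only a small contribution from $\cB$ is left. Small amplitudes add when such curves are repeated, and this produces linear combinations that no single curve provides.

\subsection{Links from graphs}\label{sec:graph}

Take a finite graph, with multiple edges allowed but no self-loops. To each vertex $v$ assign an unknot $C_v$, these being split from one another. For each edge $uv$, take a meridian of $C_v$, join it to $C_u$ by a band, and put a small ring around the band. All framings are zero.

Suppose that each ring projects the two strands of its band onto trivial total charge. By \eqref{eq:orth}, a ring of color $\omega$ does so, up to a constant. For strands of color $a_u$, the projector is $1/d_{a_u}$ times the tangle that cuts the band. What remains is a meridian of color $a_u$ on $C_v$. The invariant is therefore
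\begin{equation}\label{eq:graph}
\text{const}\times\prod_vd_{a_v}\prod_{uv}s(a_u,a_v).
\end{equation}
Any edge factor can be conjugated by reversing its meridian. Formulas of this type for graph manifolds appear in \cite[ch.~X]{Tur} and \cite{Gal}.

Let $\cF$ be the smallest family of functions of anyon labels that contains $1$, $s$, $\bar s$, $\theta$ and $t$, and is closed under the following operations:
\begin{itemize}
\item multiplication by constants;
\item products, in which different factors may share variables;
\item summation of a variable $b$ with weight $d_b^2$;
\item limits.
\end{itemize}
When Wilson loops are allowed, we also include the functions $s(c,\cdot)$ for fixed $c$. Such families are called functional clones in the theory of counting problems \cite{BDGJM}.

The first three operations are realized by graphs, with framings and trefoils on the $C_v$ and with surgery on the summed vertices. They are also continuous. By \eqref{eq:graph}, for every non-zero $f\in\cF$ the vector
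\begin{equation}\label{eq:fstate}
\sum_a f(a_1,\dots,a_m)\,d_{a_1}\cdots d_{a_m}\ket{a_1\cdots a_m}
\end{equation}
is a limit of topological states.

By \eqref{eq:orth} with $a=b$, the function $d_b^{-2}$ lies in $\cF$. Its powers converge to the indicator function $1_\cA$. Then $\cF$ also contains $1_\cY(a)=|\cA|^{-1}\sum_{\alpha\in\cA} s(\alpha,a)$. Inserting this expression in \eqref{eq:orth} gives
\begin{equation}\label{eq:zero}
\sum_{a\in\cY}d_a^2\,s(a,b)=0\qquad(b\notin\cA).
\end{equation}

\subsection{An encoded qubit}

Fix $b_0\in\cB$, and let $\cB_0=\cA b_0\cup\cA b_0^*$. For $a\in\cY$ define a bit by $x(a)=0$ if $s(a,b_0)=1$, and $x(a)=1$ otherwise. The value $0$ occurs at $a=0$, and the value $1$ occurs by \eqref{eq:zero}. The vectors
\begin{equation}
e_x=n_x^{-1/2}\sum_{a\in\cY,\ x(a)=x}d_a\ket a,\qquad n_x=\sum_{a\in\cY,\ x(a)=x}d_a^2,
\end{equation}
are orthonormal. Call a function $F$ on $\{0,1\}^m$ \emph{realizable} if
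\begin{equation}
F(x(a_1),\dots,x(a_m))\prod_i1_\cY(a_i)\in\cF.
\end{equation}
For this function \eqref{eq:fstate} is the state \eqref{eq:U}, with $F(x)$ multiplied by $\prod_i\sqrt{n_{x_i}}$. So (U) holds if every real function is realizable.

Call a one-variable function $u\in\cF$ \emph{admissible} if $u=1$ on $\cA$. Let $\cK$ be the set of non-negative linear combinations of admissible functions, restricted to $\cB$.

\begin{lemma}\label{lem}
Suppose that $\cK$ contains $\zeta1_{\cB_0}$ and $-\zeta1_{\cB_0}$ for a complex number $\zeta$. Then $e^{\zeta g}$ is realizable for every real function $g$ on $\{0,1\}^m$.
\end{lemma}

\begin{proof}
Restrict $a_1,\dots,a_m$ to $\cY$ by multiplying by $\prod_i1_\cY(a_i)$. For integers $p_i,q_i\geq0$, put
\begin{equation}
h(a,b)=\prod_is(a_i,b)^{p_i}\,\overline{s(a_i,b)}^{\,q_i}.
\end{equation}
Then $h(a,b)=1$ for $b\in\cA$. If $u$ is admissible, $\cF$ contains
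\begin{equation}
\frac1{|\cA|}\sum_bd_b^2\,d_b^{-2k-2}\,u(b)h(a,b)=1+\frac{\delta^{-2k}}{|\cA|}\sum_{b\in\cB}u(b)h(a,b)+o(\delta^{-2k}).
\end{equation}
Raise this to the power $\lfloor\tau|\cA|\delta^{2k}\rfloor$, with $\tau\geq0$, and let $k\to\infty$. The limit is $\exp\big(\tau\sum_{b\in\cB}u(b)h(a,b)\big)$. Exponents add under products, so $u$ may be replaced by any element of $\cK$, in particular by $\pm\zeta1_{\cB_0}$.

Write $\sigma_i=s(a_i,b_0)$. By \eqref{eq:ab}, $s(a_i,b)$ equals $\sigma_i$ on $\cA b_0$ and $\bar\sigma_i$ on $\cA b_0^*$. Hence
\begin{equation}
\sum_{b\in\cB_0}h(a,b)=|\cB_0|\,\mathrm{Re}\prod_i\sigma_i^{p_i}\bar\sigma_i^{q_i}.
\end{equation}
We can therefore obtain as exponent $\zeta$ times any real linear combination of these functions. This includes $\zeta$ times any real polynomial in the $\mathrm{Re}\,\sigma_i$. Now $x(a_i)=0$ exactly when $\mathrm{Re}\,\sigma_i=1$, and $\mathrm{Re}\,\sigma_i$ takes finitely many values. So $g(x(a_1),\dots,x(a_m))$ is such a polynomial.
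\end{proof}

\subsection{Any theory with a non-abelian anyon}

Allow Wilson loops. Then $s(c,\cdot)$ is admissible for every $c\in\cY$. By \eqref{eq:orth},
\begin{equation}
1_{\cB_0}=\sum_c\gamma_c\,s(c,\cdot),\qquad \gamma_c=\frac{d_c^2}{\cD^2}\sum_{b\in\cB_0}d_b^2\,\overline{s(c,b)}.
\end{equation}
The $\gamma_c$ are real because $\cB_0$ is closed under conjugation. They vanish for $c\notin\cY$ because $\cB_0$ is invariant under $\cA$. By \eqref{eq:zero}, we may add any multiple of $d_c^2$ to all the coefficients with $c\in\cY$ without changing the sum on $\cB$. A large multiple makes the coefficients of either $1_{\cB_0}$ or $-1_{\cB_0}$ positive.

Lemma \ref{lem} thus applies with $\zeta=1$, and every positive function $G$ of $m+1$ bits is realizable. Sum over the last variable against $s(\cdot,b_0)$. Using \eqref{eq:zero} once more,
\begin{equation}
\sum_{a\in\cY}d_a^2\,s(a,b_0)\,G(x_1,\dots,x_m,x(a))=n_0\big[G(x_1,\dots,x_m,0)-G(x_1,\dots,x_m,1)\big].
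\end{equation}
Every real function is a difference of positive functions. This proves (U), and with it the first part of Theorem \ref{th:2}.

\subsection{$SU(N)_K$ without Wilson loops}\label{sec:sun}

Let $N,K\geq2$, denote the fundamental representation by $\square$, and put
\begin{equation}
\phi=\frac{\pi}{N+K},\qquad \eta=e^{iN\phi},\qquad \xi=2i\sin\phi,\qquad d_\square=\frac{\sin N\phi}{\sin\phi}.
\end{equation}

We first identify $\cB$, by a concavity argument of the kind used in \cite{GRW}. The anyons are the integer points of the simplex $\lambda_p\geq0$, $\lambda_0+\dots+\lambda_{N-1}=K$, and
\begin{equation}
d_\lambda=\prod_{1\leq i\leq j\leq N-1}\frac{\sin\big(\phi\sum_{p=i}^j(\lambda_p+1)\big)}{\sin\big(\phi(j-i+1)\big)}.
\end{equation}
All the angles lie in $(0,\pi)$, so $\log d_\lambda$ is strictly concave on the simplex. Its $N$ vertices are the simple currents, which act by permuting the labels cyclically.

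The other anyons lie in the polytope $\lambda_p\leq K-1$. On this polytope $d_\lambda$ attains its minimum only at vertices, where one label is $K-1$ and another is $1$. Up to simple currents these are the single columns with $p$ boxes, $1\leq p\leq N-1$. Their dimensions obey $d_p=d_{N-p}$ and
\begin{equation}
\frac{d_{p+1}}{d_p}=\frac{\sin(N-p)\phi}{\sin(p+1)\phi}>1\quad\text{if }N-p>p+1,
\end{equation}
because the two angles add up to less than $\pi$. The case $p=0$ shows that $d_\square>1$. Consequently
\begin{equation}\label{eq:B}
\cA=\mathbb{Z}_N,\qquad \cB=\cA\,\square\cup\cA\,\square^*.
\end{equation}

For links colored entirely by $\square$, or entirely by $\square^*$, the invariant corrected for the writhe obeys the HOMFLY skein relation \cite{Wit}
\begin{equation}\label{eq:skein}
\eta P_+-\eta^{-1}P_-=\xi P_0.
\end{equation}
Applying it twice gives $t(\square)=t(\square^*)=\eta^{-2}(2\cos2\phi-\eta^{-2})$. With $\Delta=\cos2\phi-\cos2N\phi$, which is positive since $N,K\geq2$, we find
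\begin{equation}\label{eq:tref}
\mathrm{Im}\,t(\square)=-2\Delta\sin2N\phi,\qquad |t(\square)|^2=1+4\Delta\cos2\phi.
\end{equation}

If $N\neq K$, take $u=t$. By \eqref{eq:ab}, \eqref{eq:B} and \eqref{eq:tref}, it is admissible and equals a non-real constant on $\cB$.

If $N=K$, take $u=\theta^{2N}$. It is invariant under $\cA$, because $s(\alpha,b)^N=1$ and $\theta_\alpha^2=s(\alpha,\alpha)$. Since $\theta_\square=e^{i\phi(N^2-1)/N}$, its value on $\cB$ is $(-1)^Ne^{-i\pi/N}$, which again is not real.

In both cases all powers of $u$ are admissible. The non-negative combinations of the powers of a non-real number fill $\mathbb{C}$. So Lemma \ref{lem} applies with $\cB_0=\cB$, for $\zeta=1$ and for $\zeta=i$. Every nowhere vanishing complex function is then realizable, and so is every complex function, by taking limits. No Wilson loop has been used. This completes the proof of Theorem \ref{th:2}.

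\section{Link states for $SU(N)_K$}\label{sec:5}

Now let $N,K\geq2$ and $N+K\neq4,6$. In a link state every auxiliary component is a boundary torus. It can be traced out, but it cannot be projected on a chosen state. We show that suitable auxiliary components nevertheless act as coherent colors.

\subsection{Tracing out a pattern}

A \emph{pattern} $P$ is a framed oriented link in a solid torus. With colors $b=(b_1,\dots,b_k)$ it prepares a vector $P(b)\in V$. Replacing a component of a link by $P$ has the same effect as coloring that component by $P(b)$. Define
\begin{equation}
\Omega_P=\sum_b\ket{P(b)}\bra{P(b)},
\end{equation}
and let $\cR$ be the closure of the set of positive multiples of the $\Omega_P$. The core of the solid torus gives $1\in\cR$.

To \emph{decorate} a component by $\Omega=\sum_\mu\ket{v_\mu}\bra{v_\mu}$ means to color it by $v_\mu$, form the unnormalized density matrix of the resulting vector, and sum over $\mu$. The outcome depends linearly on $\Omega$. For $\Omega=\Omega_P$ it is the result of inserting $P$ and tracing out its components. Continuity then gives two rules.
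\begin{enumerate}
\item Decorating all components of a pattern by elements of $\cR$ gives an element of $\cR$.
\item Decorating all but $m$ components of a link by elements of $\cR$ gives, if non-zero, a multiple of a limit of $m$-torus marginals of link states.
\end{enumerate}
Call $v\in V$ \emph{available} if $\ket v\bra v\in\cR$.

\subsection{Selecting the fundamental representation}

Form the connected sum of the core, of color $b$, with a link whose other components are decorated by elements of $\cR$. This gives an element $\sum_b\varpi(b)\ket b\bra b$ of $\cR$. We call $\varpi$ a \emph{weight}. Weights multiply under connected sum.

A meridian decorated by $1$ has a weight proportional to $d_b^{-2}$, by \eqref{eq:orth}. A trefoil has the weight $|t(b)|^2$. Let $\cM$ be the set on which $|t|$ is largest. Since $N+K\geq5$, \eqref{eq:tref} gives $|t(\square)|>1$, so $\cM$ contains no abelian anyon. Taking many trefoils shows that
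\begin{equation}
\Pi_\cM=\sum_{c\in\cM}\ket c\bra c\in\cR.
\end{equation}

Next consider $k$ parallel copies of the core. Use the orthonormal basis $\ket{\hat e}=\sum_c\overline{S_{ec}}\ket c$. By the Verlinde formula, $\langle\hat e|b_1\cdots b_k\rangle=S_{0e}^{1-k}\prod_iS_{b_ie}$, where $b_1\cdots b_k$ is the fusion product. By unitarity, $\Omega_P=\sum_eS_{0e}^{2-2k}\ket{\hat e}\bra{\hat e}$. Letting $k\to\infty$ gives
\begin{equation}
\hat\Pi=\sum_{\alpha\in\cA}\ket{\hat\alpha}\bra{\hat\alpha}\in\cR.
\end{equation}
This suppression of non-abelian anyons is the large-party limit found in \cite{SD}; see also \cite{Ang}.

These two operators yield a weight that vanishes on $\cA$. Take a Hopf link and decorate one component by $\hat\Pi$. Replace the other by two parallel curves. Decorate the first by $\Pi_\cM$, and replace the second by a one-component pattern $Q$ of color $b$. A Hopf link colored by $\hat\alpha$ and $y\in V$ has the value $\cD\langle\alpha|y\rangle$. The weight of this link is therefore
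\begin{equation}
\varpi(b)=\frac{\cD^2}{d_b^2}\sum_{c\in\cM}\sum_{\alpha\in\cA}\big|\langle\alpha|c\cdot Q(b)\rangle\big|^2.
\end{equation}
If $b\in\cA$, then $Q(b)$ is a multiple of an abelian anyon. So $c\cdot Q(b)$ is a multiple of a non-abelian anyon, and $\varpi(b)=0$.

We can choose $Q$ with $\varpi(\square)\neq0$. Fix $c\in\cM$ and $j\geq1$ such that $c^*$ occurs in the fusion power $\square^j$, which is the vector of $j$ parallel cores. A pattern with several components is the term $P_0$ of a relation \eqref{eq:skein} in which $P_\pm$ have one component fewer: bring two different components side by side with parallel orientations. By induction $\square^j$ is a linear combination of vectors $Q(\square)$ of one-component patterns. For one of these, $\langle0|c\cdot Q(\square)\rangle=\langle c^*|Q(\square)\rangle\neq0$.

Finally, multiply $\varpi(b)$ by $(\delta/d_b)^{2k}$ and let $k\to\infty$. This gives a non-zero operator
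\begin{equation}
\Omega_\cB=\sum_{b\in\cB}\varpi(b)\ket b\bra b\in\cR.
\end{equation}

\subsection{Coherent colors}

The operator $\Omega_\cB$ is in general mixed. We use it only where all $b\in\cB$ act alike.

Let $\ad$ be the adjoint representation, so that $\square\cdot\square^*=\ket0+\ket\ad$ and $\theta_\ad=\eta^2$. The Verlinde formula gives
\begin{equation}\label{eq:adj}
d_\square^2\,|s(\square,c)|^2=1+d_\ad\,s(\ad,c).
\end{equation}
Put $\kappa=s(\square,\ad)$ and $\nu=s(\ad,\ad)$. The ratio $S_{\square\lambda}/S_{0\lambda}$ is the fundamental character evaluated at the shifted weight of $\lambda$. Passing from $\lambda=0$ to $\lambda=\ad$ moves only the two extreme eigenvalues, so $d_\square\kappa=d_\square+2\cos(N+1)\phi-2\cos(N-1)\phi$. That is,
\begin{equation}\label{eq:kappa}
\kappa=1-4\sin^2\phi.
\end{equation}
Our assumption $N+K\neq4,6$ says precisely that $0<|\kappa|<1$. By \eqref{eq:adj}, $\nu$ is real and $\nu<1$. Also by \eqref{eq:adj}, $\ad\in\cY$, so $s(b,\ad)=\kappa$ for all $b\in\cB$.

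Let $W$ be the zero-framed Whitehead pattern, made of two antiparallel cores joined by a positive clasp. Switching a crossing of the clasp gives a trivial knot, and smoothing it gives the two antiparallel cores. By \eqref{eq:skein},
\begin{equation}
W(\square)=W(\square^*)=\eta^{-2}d_\square\ket0+\eta^{-1}\xi\,(\ket0+\ket\ad).
\end{equation}
The pattern has winding number zero, so an abelian line running along it can be removed at the cost of a phase. By \eqref{eq:B}, $W(b)$ is therefore the same vector up to a phase for all $b\in\cB$. Decorating $W$ by $\Omega_\cB$ shows that
\begin{equation}
\ket0+z_1\ket\ad\ \text{ is available},\qquad z_1=\frac{\xi}{\xi+\eta^{-1}d_\square}\neq0.
\end{equation}
The denominator is non-zero because $|\xi|<2\cos\phi\leq d_\square$. If $N=K$, then $\eta=i$ and $z_1$ is real.

\begin{lemma}\label{lem:2}
The color $\ket0+z\ket\ad$ is available for every real $z$.
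\end{lemma}

\begin{proof}
Let $\Lambda$ be the closed set of complex $z$ for which this color is available. Let $\Gamma$ be the set of $\mu$ with $\mu\Lambda\subseteq\Lambda$. It is closed under products and limits. A unit of framing shows that $\theta_\ad\in\Gamma$. A meridian decorated by $\Omega_\cB$ shows that $\kappa\in\Gamma$. For small $z\in\Lambda$, a meridian of color $\ket0+z\ket\ad$ shows that
\begin{equation}
\frac{1+z\,d_\ad\,\nu}{1+z\,d_\ad}=1+z\,d_\ad(\nu-1)+O(z^2)\ \in\ \Gamma.
\end{equation}
Take $z=z_1\theta_\ad^{\,j}\kappa^{2k}$, raise this number to the power $\lfloor\tau\kappa^{-2k}\rfloor$ with $\tau\geq0$, and let $k\to\infty$. Multiplying such limits, we find
\begin{equation}
\exp\big(d_\ad(\nu-1)z_1\zeta\big)\in\Gamma
\end{equation}
for every non-negative combination $\zeta$ of powers of $\theta_\ad$.

If $N\neq K$, then $\theta_\ad$ is not real. So $\zeta$ is arbitrary and $\Gamma=\mathbb{C}$. If $N=K$, then $\theta_\ad=-1$ and $\zeta$ is an arbitrary real number. So $\Gamma$ contains the positive reals and $-1$, and hence all of $\mathbb{R}$; in this case $z_1$ is real. In both cases $\Lambda\supseteq\Gamma z_1\supseteq\mathbb{R}$.
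\end{proof}

\subsection{Arbitrary real states}

We return to the links of section \ref{sec:graph}, and color each $C_v$ by a vector $\ket0+z_v\ket\ad$ with $z_v$ real. We need a substitute for surgery on the rings.

Replace each ring by $k$ parallel rings with the available color $\ket0+\ket\ad$. By \eqref{eq:adj}, they act on total charge $c$ as a constant times $|s(\square,c)|^{2k}$. If $|s(\square,c)|=1$, the double braiding of $c$ with $\square$ is a scalar. Every anyon occurs in a power of $\square$, so $|s(a,c)|=1$ for all $a$, and \eqref{eq:orth} gives $d_c=1$. As $k\to\infty$, the rings therefore project onto abelian total charge.

The two strands of a band both carry $0$ or both carry $\ad$. An abelian anyon $\alpha$ occurs in $\ad\cdot\ad$ only if $\alpha\cdot\ad=\ad$. Then \eqref{eq:ab} gives $s(\alpha,\square)\kappa=\kappa$, so $s(\alpha,\square)=1$. Hence $\alpha$ braids trivially with every anyon, and $\alpha=0$. In the limit the rings thus project onto trivial charge, and \eqref{eq:graph} holds.

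Write $x_v=0,1$ for the colors $0,\ad$. An edge contributes $\nu^{x_ux_v}$, with the convention $0^0=1$. A vertex contributes $y_v^{x_v}$, where $y_v=z_vd_\ad$ is any real number. We have obtained an Ising model with arbitrary real activities. That such models are universal is a familiar idea \cite{BDGJM,DC}, and the version we need is short to prove.

Start with $m+1$ vertices. For a subset $U$ of them, add a new vertex joined to each vertex of $U$, with $y=g_U/k$. Summing over its color gives the factor $1+(g_U/k)\prod_{i\in U}\nu^{x_i}$. Do this $k$ times for every $U$, and let $k\to\infty$. The product of the factors tends to
\begin{equation}
G(x_1,\dots,x_{m+1})=\exp\Big(\sum_Ug_U\prod_{i\in U}\nu^{x_i}\Big).
\end{equation}
Since $\nu\neq1$, the products in the exponent form a basis of the real functions of $m+1$ bits. So $G$ is an arbitrary positive function. Give the last of the original vertices $y=-1$. Summing over its color leaves
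\begin{equation}
F(x)=G(x,0)-G(x,1),
\end{equation}
which is an arbitrary real function of $m$ bits.

Give each of the first $m$ vertices $z=1$, and put an open meridian on each of them. For a meridian of color $a_i$, the vertex and its meridian contribute $d_{x_i}d_{a_i}s(a_i,x_i)=\cD S_{a_ix_i}$, where $x_i$ now stands for the color $0$ or $\ad$. These matrix elements are real, since both colors are self-conjugate. The state on the open components is therefore proportional to
\begin{equation}
\sum_xF(x)\,\ket{\hat x_1}\otimes\cdots\otimes\ket{\hat x_m}.
\end{equation}
Every other component carries an available color. By rule 2, this pure state is a limit of marginals of link states. This is (U), with $e_0=\ket{\hat0}$ and $e_1=\ket{\widehat{\ad}}$, and Theorem \ref{th:3} is proved.

\section{Concluding Remarks}\label{sec:6}

Under the hypotheses of Theorem \ref{th:3}, the linear entropy inequalities obeyed by all link states are exactly those obeyed by all quantum states. For example, some link in $S^3$ violates the Ingleton inequality in $SU(2)_3$ theory. Further inequalities can arise only by restricting the links.

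We have not determined $c^L_n$ for the four theories $SU(2)_2$, $SU(2)_4$, $SU(4)_2$ and $SU(3)_3$. In these cases \eqref{eq:kappa} gives $\kappa=-1$ or $0$, and the adjoint is either abelian or fixed by a non-trivial simple current. Theorem \ref{th:2} shows that they fill the quantum cone once surgery is allowed.

For a general non-abelian theory we used Wilson loops, and we do not know whether they can always be dropped. In an untwisted Dijkgraaf-Witten theory, the state of a three-manifold has non-negative amplitudes in the basis of flat connections. A general proof that $c^M_n=c^Q_n$ would therefore also show that states with non-negative amplitudes generate the quantum cone.

Finally, property (U) concerns approximation within an encoded qubit. It does not assert that every state of $V^{\otimes m}$ can be prepared, and we have not estimated the size of the links needed. It would be useful to find small links that violate \eqref{eq:ing}.

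\end{document}
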